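\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\heis}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of Injectivity\\ for the Heisenberg X-ray Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flynn proved that an integrable function on the Heisenberg group is determined by its integrals over the sub-Riemannian geodesics of small nonzero charge. We give a short proof that uses no representation theory and no facts about special functions. We test the data against monomials times a Gaussian, compute one average with the binomial theorem, and conclude by uniqueness for the Euclidean Fourier transform. The argument needs only a sequence of charges tending to zero, and it also applies to the taming metrics $g_\epsilon$.
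\end{abstract}

\section{Introduction}

Let $\heis=\C\times\R$ be the Heisenberg group, with product
\begin{align*}
(z,t)(w,\tau)=\left(z+w,\ t+\tau+\tfrac12\im(\overline{z}w)\right).
\end{align*}
The geodesics of its standard sub-Riemannian metric are horizontal lines and helices \cite[Ch.~1]{montgomery}. The X-ray transform $I$ records the integrals of a function along these curves, and the problem is to decide whether it has a kernel in $L^1(\heis)$.

The lines alone do not determine a function \cite{strichartz}. Flynn \cite{flynn1} showed that the helices do, and that those of large radius are enough. He later extended this to $H$-type groups and characterized the sets of radii that suffice \cite{flynn3}. For left-invariant Riemannian metrics on $\heis$, Peyerimhoff and Samiou \cite{ps} proved a support theorem.

The proofs in \cite{flynn1, flynn3} have three parts. An operator-valued Fourier slice theorem converts the transform into multipliers $\mathcal{J}_n$ on Bargmann--Fock space. The matrix coefficients of the Fock representation express $\mathcal{J}_n$ through the Laguerre values $L_j^{(n)}(n)$, $j\ge0$, and a parity argument with the Laguerre recurrence shows that none of these vanishes when $n$ is odd. Finally, injectivity of the group Fourier transform recovers the function.

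Two observations allow us to dispense with this apparatus. First, no single multiplier has to be injective. We fix $j$ and let $n$ grow with the radius of the helix. The number that must not vanish is then a polynomial in $n$ with constant term $1$, so it is nonzero for large $n$. Second, the kernel of $I$ is invariant under left translation. It is therefore enough to test against the functions $z^je^{2iht-h|z|^2/2}$, for which the whole calculation is a binomial expansion. Apart from basic integration theory, the only result we quote is that an integrable function on $\R^d$ with vanishing Fourier transform is zero.

\section{Main Results}\label{main}

We keep the conventions of \cite{flynn1}. For $\lambda>0$, the geodesics of \emph{charge} $\lambda$ are the left translates of the helix
\begin{align*}
\gamma_\lambda(s)=\left(Re^{is/R},\ \tfrac12 sR\right),\qquad R=1/\lambda,
\end{align*}
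and the X-ray transform is
\begin{align}
If(q,\lambda)=I_\lambda f(q):=\int_\R f\left(q\gamma_\lambda(s)\right)ds,\qquad q=(z,t)\in\heis. \label{xray}
\end{align}
Since
\begin{align}
\gamma_\lambda(s+2\pi Rk)=(0,k\pi R^2)\,\gamma_\lambda(s),\qquad k\in\mathbb{Z}, \label{period}
\end{align}
$I_\lambda f$ has period $\pi R^2$ in $t$. The set $\G_\lambda$ of geodesics of charge $\lambda$ is identified with the slab $\C\times[0,\pi R^2)$. It carries the measure $d\G_\lambda=\lambda\,dq$, where $dq$ is Lebesgue measure. The space $\G$ of geodesics carries the measure $d\G=e^{-\lambda}\,d\G_\lambda\,d\lambda$, $\lambda>0$. For $f\in L^1(\heis)$, the equation $I_\lambda f=0$ is understood almost everywhere.

\begin{theorem}[Flynn]\label{thm1}
Let $\Lambda\subset(0,\infty)$ satisfy $\inf\Lambda=0$. If $f\in L^1(\heis)$ and $I_\lambda f=0$ for every $\lambda\in\Lambda$, then $f=0$. In particular, $I:L^1(\heis)\to L^1(\G,d\G)$ is injective, and $f=0$ whenever $I_\lambda f=0$ for all $\lambda$ in a neighborhood of zero.
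\end{theorem}

The last sentence is \cite[Theorem~1]{flynn1}. The form with an arbitrary $\Lambda$ is contained in \cite[Theorem~2.2, Corollary~2.3]{flynn3}, where the condition $\inf\Lambda=0$ is also shown to be necessary. Our contribution is the proof, which is given in full in Sections~\ref{prelim} and~\ref{proof}.

In Section~\ref{taming} we apply the same argument to the transform $I^\epsilon$ of the Riemannian taming metric $g_\epsilon$.

\begin{theorem}\label{thm2}
Let $\epsilon>0$, and let $\Lambda\subset(0,\infty)$ satisfy $\inf\Lambda=0$. If $f\in L^1(\heis)$ and $I^\epsilon_\lambda f=0$ for every $\lambda\in\Lambda$, then $f=0$. In particular, $I^\epsilon:L^1(\heis)\to L^1(\G^\epsilon,d\G^\epsilon)$ is injective.
\end{theorem}

This contains \cite[Theorem~4]{flynn1}, which assumes vanishing for all charges near zero.

\section{Preliminaries}\label{prelim}

\subsection{Reduction to one turn}

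Left and right translations of $\heis$ preserve $dq$, and $(z,t)^{-1}=(-z,-t)$. The following lemma is a dual form of the periodization in \cite[Section~4.2]{flynn1}.

\begin{lemma}\label{unfold}
Let $f\in L^1(\heis)$ and $\lambda>0$. The integral \eqref{xray} converges absolutely for almost every $q$, and $\|I_\lambda f\|_{L^1(\G_\lambda)}\le2\pi\|f\|_{L^1(\heis)}$. If $\psi$ is bounded, continuous and of period $\pi R^2$ in $t$, then
\begin{align}
\int_{\G_\lambda}(I_\lambda f)\,\psi\,d\G_\lambda=\int_\heis f(q)\int_0^{2\pi}\psi\left(q\gamma_\lambda(R\theta)^{-1}\right)d\theta\,dq. \label{dual}
\end{align}
\end{lemma}

\begin{proof}
Put $s=R(\theta+2\pi k)$ in \eqref{xray} and use \eqref{period}. Since the translates of the slab by the elements $(0,k\pi R^2)$ tile $\heis$, the left side of \eqref{dual} equals
\begin{align*}
\int_0^{2\pi}\sum_{k\in\mathbb{Z}}\int_{\C\times[0,\pi R^2)}f\left(q\,(0,k\pi R^2)\gamma_\lambda(R\theta)\right)\psi(q)\,dq\,d\theta
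=\int_0^{2\pi}\int_\heis f\left(q\gamma_\lambda(R\theta)\right)\psi(q)\,dq\,d\theta.
\end{align*}
A right translation in $q$ gives \eqref{dual}. For $|f|$ and $\psi=1$ this computation is valid by Tonelli's theorem and yields $2\pi\|f\|_{L^1(\heis)}$. That proves the first two assertions and justifies the use of Fubini's theorem in general.
\end{proof}

Integrating the bound against $e^{-\lambda}d\lambda$ shows that $I:L^1(\heis)\to L^1(\G,d\G)$ is bounded. In particular, \eqref{xray} agrees with the extension by continuity from $C_c(\heis)$.

\subsection{Test functions}

For $h>0$ and integers $j\ge0$, define the bounded functions
\begin{align*}
E_h(z,t):=e^{2iht-h|z|^2/2},\qquad \psi_j^h(z,t):=z^jE_h(z,t).
\end{align*}
Because $i\im(\overline{z}w)-\re(\overline{z}w)=-z\overline{w}$, the group law gives
\begin{align}
E_h\left((z,t)(w,\tau)\right)=e^{-hz\overline{w}}\,E_h(z,t)\,E_h(w,\tau). \label{product}
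\end{align}
We also set
\begin{align*}
p_j(x):=\sum_{k=0}^j\binom{x+j}{j-k}\frac{(-x)^k}{k!}.
\end{align*}
This is a polynomial in $x$ with $p_j(0)=1$, so it has only finitely many zeros.

\section{Proof of Theorem \ref{thm1}}\label{proof}

\subsection{The average over one turn}

\begin{lemma}\label{average}
Let $\lambda>0$, let $n\ge1$ and $j\ge0$ be integers, and put $h=n\lambda^2$. Then $\psi^h_{n+j}$ has period $\pi R^2$ in $t$, and
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}\psi^h_{n+j}\left(q\gamma_\lambda(R\theta)^{-1}\right)d\theta=(-R)^ne^{-n/2}\,p_j(n)\,\psi_j^h(q).
\end{align*}
\end{lemma}

\begin{proof}
The periodicity holds because $hR^2=n$. Since $\gamma_\lambda(R\theta)^{-1}=(-Re^{i\theta},-\tfrac12R^2\theta)$, equation \eqref{product} gives
\begin{align}
\psi^h_{n+j}\left(q\gamma_\lambda(R\theta)^{-1}\right)
=e^{-hR^2/2}E_h(q)\,\Big[(z-Re^{i\theta})^{n+j}\,e^{hRze^{-i\theta}}\,e^{-in\theta}\Big]. \label{integrand}
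\end{align}
Expand the binomial and the factor $e^{hRze^{-i\theta}}$. On averaging in $\theta$, the term $(hRz)^ke^{-ik\theta}/k!$ survives only when paired with the term of the binomial that contains $e^{i(n+k)\theta}$. The mean of the bracket is therefore
\begin{align}
\sum_{k=0}^j\binom{n+j}{n+k}z^{j-k}(-R)^{n+k}\,\frac{(hRz)^k}{k!}
=(-R)^nz^j\sum_{k=0}^j\binom{n+j}{j-k}\frac{(-hR^2)^k}{k!}. \label{mean}
\end{align}
Now put $hR^2=n$.
\end{proof}

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $K$ be the set of $f\in L^1(\heis)$ with $I_\lambda f=0$ for all $\lambda\in\Lambda$. By \eqref{xray}, $K$ is invariant under left translation and complex conjugation. Let $f\in K$ and $h>0$.

\medskip\noindent\emph{Step 1: $\int_\heis f\psi_j^h\,dq=0$ for every $j\ge0$.}
Choose $\lambda_l\in\Lambda$ tending to $0$, and put $n_l=\lceil h/\lambda_l^2\rceil$ and $h_l=n_l\lambda_l^2$. Then $n_l\to\infty$, $h_l\ge h$ and $h_l\to h$. Lemmas~\ref{unfold} and~\ref{average}, with $\lambda=\lambda_l$ and $\psi=\psi^{h_l}_{n_l+j}$, give
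\begin{align*}
p_j(n_l)\int_\heis f\psi_j^{h_l}\,dq=0.
\end{align*}
For large $l$ we have $p_j(n_l)\neq0$, so the integral vanishes. Since $|\psi_j^{h_l}|\le|\psi_j^h|$, dominated convergence gives the claim.

\medskip\noindent\emph{Step 2: $f=0$.}
Let $b\in\C$. Multiply the identities of Step~1 by $b^j/j!$ and sum over $j$, which is allowed because $e^{|b||z|-h|z|^2/2}$ is bounded. This gives $\int_\heis f(q)e^{bz}E_h(q)\,dq=0$ for every $f\in K$. Apply this to the translate $q\mapsto f\left((a,0)^{-1}q\right)$, where $a\in\C$. By \eqref{product},
\begin{align*}
0=\int_\heis f(q)\,e^{b(z+a)}E_h\left((a,0)q\right)dq
=e^{ab}E_h(a,0)\int_\heis f(q)\,e^{bz-ha\overline{z}}E_h(q)\,dq.
\end{align*}
With the choice $b=h\overline{a}$, this says
\begin{align*}
\int_\C e^{2ih\im(\overline{a}z)}\,e^{-h|z|^2/2}f_h(z)\,dz=0\quad\text{for all }a\in\C,
\qquad\text{where } f_h(z):=\int_\R f(z,t)e^{2iht}\,dt.
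\end{align*}
Thus the integrable function $e^{-h|z|^2/2}f_h$ on $\R^2$ has vanishing Fourier transform, and so $f_h=0$ almost everywhere. As $h>0$ was arbitrary, the Fourier transform of $f$ on $\R^3$ vanishes on an open half-space. Since $\overline{f}\in K$, it also vanishes on the opposite half-space, and by continuity everywhere. Hence $f=0$.

\medskip
Finally, if $If=0$ in $L^1(\G,d\G)$, then $I_\lambda f=0$ for almost every $\lambda>0$, and these $\lambda$ form a set with infimum $0$. So does the positive part of a neighborhood of zero.
\end{proof}

\begin{remark}
The proof is related to earlier work as follows. The number $p_j(n)$ is the Laguerre value $L_j^{(n)}(n)$, and $\psi_j^h$ is a multiple of the matrix coefficient $M^h_{j0}$ of \cite{flynn1}. Lemma~\ref{average} is thus a direct proof of a special case, in adjoint form, of the multiplier formula in \cite[Section~4.5]{flynn1}. Step~2 is a version of the classical argument that the modulated translates of a Gaussian are complete; compare \cite{bargmann} and \cite[Ch.~1]{folland}.

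The function $x\mapsto L_j^{(x)}(x)$ appears in \cite{flynn2}, where it is conjectured that $p_2(2)=0$ is the only zero with $j\ge0$ and $n\ge1$ integers. Step~1 is unaffected by such zeros. In exchange for its brevity, our argument does not give the description in \cite{flynn1, flynn3} of what a single charge determines.
\end{remark}

\section{The taming metrics $g_\epsilon$}\label{taming}

Fix $\epsilon>0$ and let $g_\epsilon=dx^2+dy^2+\epsilon^{-2}\left(dt-\tfrac12(x\,dy-y\,dx)\right)^2$, where $z=x+iy$. As in \cite[Section~5]{flynn1}, the $g_\epsilon$-geodesics of charge $\lambda>0$ are the left translates of
\begin{align*}
\gamma^\epsilon_\lambda(s)=\left(Re^{is/R},\ \frac{\kappa s}{2R}\right),\qquad R=1/\lambda,\quad \kappa=R^2+2\epsilon^2.
\end{align*}
The transform $I^\epsilon_\lambda$ is defined by \eqref{xray} with $\gamma_\lambda^\epsilon$ in place of $\gamma_\lambda$. The measures $d\G^\epsilon_\lambda$ and $d\G^\epsilon$ are defined as in Section~\ref{main}, with the slab $\C\times[0,\pi\kappa)$.

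\begin{proof}[Proof of Theorem \ref{thm2}]
Equation \eqref{period} and Lemma~\ref{unfold} hold for $\gamma^\epsilon_\lambda$, with $\pi\kappa$ in place of $\pi R^2$. Let $n\geq1$ be an integer and $h=n/\kappa$. Then $\psi^h_{n+j}$ has period $\pi\kappa$ in $t$. Moreover $\gamma^\epsilon_\lambda(R\theta)^{-1}=(-Re^{i\theta},-\tfrac12\kappa\theta)$, so \eqref{integrand} and \eqref{mean} hold as written for $\gamma_\lambda^\epsilon$. This time $hR^2=n-2\epsilon^2h$, so $I^\epsilon_\lambda f=0$ implies
\begin{align}
P_j(n,h)\int_\heis f\psi_j^h\,dq=0,\qquad\text{where }
P_j(n,h):=\sum_{k=0}^j\binom{n+j}{j-k}\frac{(2\epsilon^2h-n)^k}{k!}. \label{tame}
\end{align}
The expression $P_j$ is a polynomial in two variables with $P_j(0,0)=1$. Let $A(h)n^d$ be its leading term as a polynomial in $n$, so that $A$ is a nonzero polynomial.

Fix $h>0$ with $A(h)\neq0$. Choose $\lambda_l\in\Lambda$ tending to $0$, and put $\kappa_l=\lambda_l^{-2}+2\epsilon^2$, $n_l=\lceil h\kappa_l\rceil$ and $h_l=n_l/\kappa_l$. Then $n_l\to\infty$ and $h_l\to h$, so $n_l^{-d}P_j(n_l,h_l)\to A(h)\neq0$. By \eqref{tame}, $\int_\heis f\psi_j^{h_l}\,dq=0$ for large $l$. The function $h\mapsto\int_\heis f\psi_j^h\,dq$ is continuous on $(0,\infty)$ by dominated convergence. It therefore vanishes off the finitely many zeros of $A$, and hence everywhere.

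This is the conclusion of Step~1 for every $f$ in the common kernel of the $I_\lambda^\epsilon$, $\lambda\in\Lambda$. That kernel is invariant under left translation and conjugation, so Step~2 and the final paragraph of the proof of Theorem~\ref{thm1} apply unchanged.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bargmann}
V.~Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform, Part I}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{flynn1}
S.~Flynn, \emph{Injectivity of the Heisenberg X-ray transform}, J. Funct. Anal. \textbf{280} (2021), no.~5, 108886; arXiv:2004.14348.

\bibitem{flynn2}
S.~Flynn, \emph{Singular value decomposition for the X-ray transforms on the reduced Heisenberg group, and a two-radius theorem}, arXiv:2305.04126.

\bibitem{flynn3}
S.~Flynn, \emph{Injectivity and stability for the sub-Riemannian X-ray transform on $H$-type groups}, arXiv:2312.00594.

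\bibitem{folland}
G.~B. Folland, \emph{Harmonic analysis in phase space}, Ann. of Math. Studies, vol.~122, Princeton University Press, 1989.

\bibitem{montgomery}
R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys Monogr., vol.~91, Amer. Math. Soc., 2002.

\bibitem{ps}
N.~Peyerimhoff and E.~Samiou, \emph{A support theorem for the X-ray transform on manifolds with plane covers}, arXiv:1801.06472.

\bibitem{strichartz}
R.~S. Strichartz, \emph{$L^p$ harmonic analysis and Radon transforms on the Heisenberg group}, J. Funct. Anal. \textbf{96} (1991), 350--406.

\end{thebibliography}
\end{document}
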